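\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\lin}{\operatorname{span}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}

\title{Non-Rational Polytopes with Few Vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A polytope is non-rational if no polytope with the same face lattice has rational vertices. The first example, found by Perles in the 1960s, has dimension $8$ and $12$ vertices. We show that twelve is not the least possible number of vertices by constructing a non-rational $6$-polytope with $11$ vertices. This is optimal in dimension six, as we prove that every $6$-polytope with $10$ vertices is rational. It follows that the smallest non-rational polytope of any dimension has $10$ or $11$ vertices.

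We also construct a non-rational $5$-polytope with $12$ vertices and a non-rational $4$-polytope with $15$ vertices. The latter improves on the example of Richter-Gebert, which has $33$. All three polytopes are explicit and can be checked by hand.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A \emph{realization} of a polytope $P$ is a polytope whose face lattice is isomorphic to that of $P$. We call $P$ \emph{rational} if it has a realization whose vertices have rational coordinates, and \emph{non-rational} otherwise. Simplicial and simple polytopes are rational, since their vertices or their facets can be perturbed freely. All polytopes of dimension at most three are rational by the work of Steinitz, see \cite[Lecture~4]{ZieglerBook}. In higher dimensions, the requirement that the vertices of each face lie in a flat of the right dimension can force irrational numbers. This was discovered by Perles, and first published in Gr\"unbaum's book in 1967.

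\begin{theorem}[Perles, see {\cite[Theorem~5.5.4 and Chapter~6]{Grunbaum}}]\label{thm:perles}
Every $d$-polytope with at most $d+3$ vertices is rational. There is a non-rational $8$-polytope with $12$ vertices.
\end{theorem}

Non-rationality was later explained by the universality theorems of Mn\"ev \cite{Mnev} for $d$-polytopes with $d+4$ vertices, and of Richter-Gebert \cite{RG} for $4$-polytopes. We refer to \cite{ZieglerSurvey} for a survey. These theorems produce large polytopes, and they do not say how early the phenomenon begins. In dimension four, an example with $34$ vertices was announced in \cite{RGZ}, and the known bounds are as follows.

\begin{theorem}\label{thm:known4}
Every $4$-polytope with at most $9$ vertices is rational \cite[Corollary~3]{Firsching}. There is a non-rational $4$-polytope with $33$ vertices \cite[Theorem~9.2.1]{RG}.
\end{theorem}

For $d\ge 4$, let $\nu(d)$ be the least number of vertices of a non-rational $d$-polytope. A pyramid over a non-rational polytope is non-rational, so Theorem~\ref{thm:perles} gives $\nu(d)=d+4$ for all $d\geq 8$. The problem is therefore to find $\nu(d)$ for $4\le d\le 7$, and in particular to decide whether Perles' polytope has the fewest vertices among all non-rational polytopes. The value of $\nu(4)$ is asked for explicitly in \cite{Firsching}. To our knowledge, no non-rational polytope with fewer than twelve vertices has been found, and $33$ has remained the best bound in dimension four.

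Perles' polytope is built from a configuration of nine points in the plane that has no rational realization. This ingredient cannot be made smaller: Solymosi \cite{Solymosi} proved Gr\"unbaum's conjecture that every real configuration of at most eight points in the plane has a rational realization. An improvement must come from a more economical way of turning incidences into faces.

\subsection{Contribution}

Our main result is the following.

\begin{theorem}\label{thm:main}
There exist
\begin{enumerate}
\item a non-rational $6$-polytope with $11$ vertices,
\item a non-rational $5$-polytope with $12$ vertices, and
\item a non-rational $4$-polytope with $15$ vertices.
\end{enumerate}
\end{theorem}

The first of these is as small as its dimension permits.

\begin{theorem}\label{thm:lower}
Every $d$-polytope with at most $\min\{10,d+4\}$ vertices is rational.
\end{theorem}

Together with Theorems~\ref{thm:perles} and~\ref{thm:known4} and the pyramid construction, these results give the bounds in Table~\ref{table:bounds}.

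\begin{corollary}\label{cor:min}
We have $\nu(6)=11$. The least number of vertices of a non-rational polytope is $10$ or $11$, and it is $10$ only if there is an example with ten vertices in dimension four or five.
\end{corollary}

\begin{table}[h]
\begin{tabular}{c|c|l|l}
$d$ & $\nu(d)$ & Lower bound & Upper bound\\ \hline
$4$ & between $10$ and $15$ & Theorem~\ref{thm:known4} & Proposition~\ref{prop:four}\\
$5$ & between $10$ and $12$ & Theorem~\ref{thm:lower} & Proposition~\ref{prop:five}\\
$6$ & $11$ & Theorem~\ref{thm:lower} & Proposition~\ref{prop:six}\\
$7$ & $11$ or $12$ & Theorem~\ref{thm:lower} & pyramid over the case $d=6$\\
$\ge 8$ & $d+4$ & Theorem~\ref{thm:perles} & Theorem~\ref{thm:perles}
\end{tabular}
\medskip
\caption{The least number of vertices of a non-rational $d$-polytope.}\label{table:bounds}
\end{table}

We do not determine $\nu(4)$, $\nu(5)$ or $\nu(7)$ exactly. Since rationality is preserved under polarity, all of these statements also hold for the number of facets.

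Two constructions are used. The $6$-polytope comes from a Gale transform of rank four, whereas that of Perles has rank three. It has two different planar projections, and each of them forces one reflection symmetry on the same five points of a projective line. The two symmetries together force the golden ratio.

The $4$-polytope and the $5$-polytope both contain Perles' nine-point configuration in three columns of their slack matrices. The idea of recovering a planar configuration from the faces of a polytope goes back to Lawrence, see \cite{ZieglerSurvey}. His construction spends one dimension on every point, while ours need only two or three extra dimensions in total. We normalize slack matrices by scaling rows and columns, and read off equations from their zero patterns, as in Gouveia, Pashkovich, Robinson and Thomas \cite{GPRT}. Gouveia, Macchia, Thomas and Wiebe \cite{GMTW} used this method to certify the non-rationality of Perles' polytope.

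\subsection{Organization}

The first half of the paper works with Gale transforms. The $6$-polytope is constructed in Section~\ref{sec:six}, and Theorem~\ref{thm:lower} is proved in Section~\ref{sec:lower}. The second half works with the polytopes themselves, and is independent of the first. In Section~\ref{sec:five} we explain how faces impose collinearities on three columns of a slack matrix, and obtain the $5$-polytope. Section~\ref{sec:four} contains the $4$-polytope, and Section~\ref{sec:open} lists the questions that remain. Throughout, $\varphi=(1+\sqrt5)/2$, so that $\varphi^2=\varphi+1$.

\subsection{Cofaces of Gale transforms}

Let $P$ be a $d$-polytope with $n$ vertices, and let $r=n-d-1$. A \emph{Gale transform} of $P$ is the list of the $n$ columns of a matrix whose rows form a basis of the space of affine dependencies among the vertices. A subset $C$ of a list of vectors is a \emph{coface} if it has a linear dependency in which all coefficients are positive. Equivalently, $C$ positively spans its linear span. The empty set counts as a coface, and $\rank C$ denotes the dimension of $\lin C$.

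\begin{lemma}[{\cite[Section~5.4]{Grunbaum}, \cite[Lecture~6]{ZieglerBook}}]\label{lem:gale}
A list of $n$ vectors in $\RR^r$ can be rescaled by positive numbers to a Gale transform of an $(n-r-1)$-polytope with $n$ vertices if and only if any $n-1$ of the vectors positively span $\RR^r$. In that case, the vertex sets of the faces are the complements of the cofaces, and the face complementary to $C$ has dimension $n-r-1-|C|+\rank C$.
\end{lemma}

One passes between a polytope and its Gale transform by taking kernels. Hence $P$ is rational if and only if some list of rational vectors that spans $\RR^r$ has the same cofaces as a Gale transform of $P$.

By Lemma~\ref{lem:gale}, the face lattice determines the cofaces and their ranks. It also determines whether a given vector $v$ lies in the span of a given coface $C$, because this happens exactly when $C\cup\{v\}$ is a coface of the same rank as $C$.

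\section{A non-rational $6$-polytope with eleven vertices}\label{sec:six}

Let $u_k=(\cos\frac{k\pi}{5},\sin\frac{k\pi}{5})$ for $k\in\ZZ$. These vertices of the regular decagon satisfy
\begin{equation}\label{eq:decagon}
u_{k+5}=-u_k,\qquad u_{k-1}+u_{k+1}=\varphi u_k,\qquad u_{k-2}+u_{k+2}=\varphi^{-1}u_k .
\end{equation}
Define numbers $y_k$ by
$$
\begin{array}{c|ccccccccc}
k & -4 & -3 & -2 & -1 & 0 & 1 & 2 & 3 & 4\\ \hline
y_k & 0 & -\varphi^{-1} & 0 & -2 & 1 & 0 & -1 & 0 & 1
\end{array}
$$
and let $V$ consist of the following eleven vectors in $\RR^4$:
$$
v_k=(u_k,\,y_k,\,y_{-k})\quad(-4\le k\le 4),\qquad p=(0,0,0,1),\qquad q=(0,0,1,0).
$$
The linear map $(\xi_1,\xi_2,\xi_3,\xi_4)\mapsto(\xi_1,-\xi_2,\xi_4,\xi_3)$ exchanges $v_k$ with $v_{-k}$ and $p$ with $q$. We call this relabeling the \emph{mirror}.

\begin{lemma}\label{lem:cofaces}
Let $L=\{p,v_1,v_{-4}\}$ and $M=\{p,v_3,v_{-2}\}$. The following statements and their mirror images hold.
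\begin{enumerate}
\item $L$ and $M$ are cofaces of rank two.
\item $L\cup M$ is a coface of rank three, and no other vector of $V$ lies in its span.
\item The sets $L\cup\{v_0,v_2\}$, $L\cup\{v_4,v_{-3}\}$, $M\cup\{v_2,v_4\}$ and $M\cup\{v_0,v_{-3}\}$ are cofaces of rank three.
\end{enumerate}
Moreover, any ten vectors of $V$ positively span $\RR^4$.
\end{lemma}

\begin{proof}
We have $v_1+v_{-4}+p=0$ and $v_3+v_{-2}+\varphi p=0$, which gives (1). The span of $L\cup M$ is the hyperplane $\xi_3=0$. Among the other six vectors, $q,v_0,v_4$ have $\xi_3>0$ and $v_{-3},v_{-1},v_2$ have $\xi_3<0$. This gives (2). By \eqref{eq:decagon}, the following relations hold modulo $p$:
$$
v_0+v_2\equiv\varphi v_1,\quad v_4+\varphi v_{-3}\equiv-\varphi v_1,\quad
v_2+v_4\equiv\varphi v_3,\quad v_0+\varphi v_{-3}\equiv-\varphi v_3 .
$$
In each set in (3), a positive combination of the two added vectors therefore lies in the span of $L$ or of $M$. This gives (3).

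If we delete a vector outside $L\cup M$, then what remains contains $L\cup M$ and has vectors on both sides of the hyperplane $\xi_3=0$. So it positively spans $\RR^4$. Since $L\cup M$ is disjoint from its mirror image, the remaining deletions are covered by symmetry.
\end{proof}

By Lemma~\ref{lem:gale}, $V$ defines a $6$-polytope $P_6$ with eleven vertices.

\begin{proposition}\label{prop:six}
The polytope $P_6$ is non-rational.
\end{proposition}

\begin{proof}
Suppose that a realization of $P_6$ has a rational Gale transform, and denote its vectors again by $v_k$, $p$ and $q$. Statements (1)--(3) of Lemma~\ref{lem:cofaces} and their mirror images depend only on the face lattice, so they hold for these vectors.

By (1), any two vectors of $L$ are linearly independent, and so are any two vectors of $M$. By (2), it follows that $p,q,v_1,v_3$ is a basis of $\QQ^4$. By the mirror statements, so is $p,q,v_{-1},v_{-3}$. Let $\Pi=\QQ^4/\langle p,q\rangle$, and let $[k]$ be the point of the projective line $\mathbb P(\Pi)$ given by $v_k$, provided that the image of $v_k$ is not zero. From $L$, $M$ and their mirror images we get that $[k]$ is defined for $k\neq0$, and that
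\begin{equation}\label{eq:identify}
[-4]=[1]\ \neq\ [3]=[-2],\qquad [4]=[-1]\ \neq\ [-3]=[2].
\end{equation}

By (2), for $k\in\{0,2,4,-3\}$ the vector $v_k$ is congruent modulo $p$ to a nonzero multiple of $q+\alpha_kv_1+\beta_kv_3$, for some $\alpha_k,\beta_k\in\QQ$. The four rank conditions in (3) say that
$$
\beta_0=\beta_2,\qquad \beta_4=\beta_{-3},\qquad \alpha_2=\alpha_4,\qquad \alpha_0=\alpha_{-3}.
$$
In the basis $v_1,v_3$ of $\Pi$, the images of $v_0,v_4,v_2,v_{-3}$ are thus nonzero multiples of
$$
(\alpha_0,\beta_0),\qquad(\alpha_4,\beta_4),\qquad(\alpha_4,\beta_0),\qquad(\alpha_0,\beta_4).
$$
Since $[4]\neq[2]$ we have $\alpha_4\neq0$, and since $[4]\ne[-3]$ we have $\beta_4\neq0$. Since $[2]=[-3]$ we have $\alpha_0\beta_0=\alpha_4\beta_4$. So all four numbers are nonzero, and $[0]$ is defined.

Use the slope $\sigma=\beta/\alpha$ as a coordinate on $\mathbb P(\Pi)$, and let $\sigma_k$ be the coordinate of $[k]$. Then $\sigma_1=0$ and $\sigma_3=\infty$. The numbers $\sigma_0,\sigma_2,\sigma_4$ are rational and nonzero, and
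\begin{equation}\label{eq:product}
\sigma_0\sigma_4=\sigma_2\sigma_{-3}=\sigma_2^2 .
\end{equation}
In other words, there is a projective involution, namely $\sigma\mapsto\sigma_2^2/\sigma$, that fixes $[2]$, exchanges $[1]$ with $[3]$, and exchanges $[0]$ with $[4]$.

The mirror image of this argument gives a projective involution that fixes $[-2]$, exchanges $[-1]$ with $[-3]$, and exchanges $[0]$ with $[-4]$. By \eqref{eq:identify}, it fixes $\infty$, exchanges $\sigma_4$ with $\sigma_2\neq\sigma_4$, and exchanges $\sigma_0$ with $0$. A nontrivial projective involution that fixes $\infty$ has the form $\sigma\mapsto\kappa-\sigma$, and therefore
\begin{equation}\label{eq:sum}
\sigma_4+\sigma_2=\sigma_0 .
\end{equation}
By \eqref{eq:product} and \eqref{eq:sum}, the rational number $\tau=\sigma_0/\sigma_2$ satisfies $\tau^{-1}+1=\tau$. This is impossible.
\end{proof}

\section{Ten vertices do not suffice in dimension six}\label{sec:lower}

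To prove Theorem~\ref{thm:lower} we move a Gale transform of rank three to a nearby rational one, placing its points one at a time. We first check that only the ranks of the cofaces need to be preserved.

\begin{lemma}\label{lem:perturb}
Let $V$ be a list of vectors in $\RR^r$. Suppose that $V'$ is sufficiently close to $V$, and that no coface of $V$ has larger rank in $V'$ than in $V$. Then $V$ and $V'$ have the same cofaces.
\end{lemma}

\begin{proof}
Ranks do not drop under small perturbations, so every coface of $V$ has the same rank in $V'$ as in $V$. Its span and its space of dependencies therefore move only slightly. In particular, it keeps a positive dependency.

Now let $C$ be a set that is not a coface of $V$, and let $C_0\subsetneq C$ be the union of the cofaces contained in $C$. Then $C_0$ is a coface, and by linear programming duality there is a linear form that vanishes on $C_0$ and is positive on $C\setminus C_0$. Since the span of $C_0$ moves only slightly, there is also such a form for $V'$. Hence $C$ is not a coface of $V'$.
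\end{proof}

\begin{definition}
Let $V$ be a list of vectors in $\RR^3$. A \emph{point} is a one-dimensional subspace spanned by a vector of $V$, and a \emph{positive line} is a two-dimensional subspace spanned by a coface. Given a set $K$ of points, a \emph{$K$-line} is a positive line that contains at least three points of $K$. We call $K$ a \emph{core} if it is nonempty and each of its points lies on at least three $K$-lines.
\end{definition}

Configurations such as that of Pappus have three lines through every point. The next lemma says that ten vectors are too few to make all of these lines positive.

\begin{lemma}\label{lem:nocore}
A list of at most ten vectors in $\RR^3$ has no core.
\end{lemma}

\begin{proof}
Suppose that $K$ is a core. Then $|K|\ge7$.

Assume first that $|K|\le8$ and that some $K$-line $\ell$ has at least four points of $K$. Each of these points lies on two more $K$-lines. So exactly four points of $K$ lie off $\ell$, and each point of $K\cap\ell$ splits them into two collinear pairs. Different points give different splittings, but there are only three splittings. Thus, if $|K|\le 8$, every $K$-line has three points and every point is on exactly three $K$-lines. This is a configuration $(7_3)$ or $(8_3)$, and neither exists in the real projective plane \cite[Section~2.1]{GrunbaumConf}. Hence $|K|\ge9$.

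Choose one vector on each point of $K$. At most one vector is left over, and we call it the \emph{spare}. If there is a spare and it lies on a $K$-line, let $\ell$ be such a line. Otherwise discard the spare, if any, which does not change the $K$-lines, and let $\ell$ be a $K$-line with the largest number of points of $K$. In both cases, every vector outside $\ell$ is the only vector on some point of $K$.

Choose coordinates in which $\ell$ is $\xi_3=0$. After positive rescaling, the vectors outside $\ell$ are $(w,1)$ for $w\in W$ and $-(b,1)$ for $b\in B$, where $B$ and $W$ are disjoint subsets of $\RR^2$. We may assume that $|B|\le|W|$. The vectors in $\ell$ have the form $(\delta,0)$, and we call $\delta$ a \emph{direction}. Positivity has the following consequences for a $K$-line other than $\ell$.
\begin{enumerate}
\item[(a)] It contains a point of $B$ and a point of $W$.
\item[(b)] If its only vectors are those of $b\in B$, of $w\in W$ and of one direction $\delta$, then $b-w$ is a positive multiple of $\delta$.
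\item[(c)] If its only vectors are those of $b\in B$ and of $w,w'\in W$, then $b$ lies strictly between $w$ and $w'$.
\end{enumerate}
By (a), $W$ is nonempty, and the $K$-lines through a point of $W$ contain disjoint nonempty subsets of $B$. So $|B|\ge3$. Since $|B|+|W|\le7$, we get $|B|=3$ and $|W|\in\{3,4\}$. It also follows that every $b\in B$ and $w\in W$ lie on a common $K$-line, and that no $K$-line contains two points of $B$.

\smallskip
\noindent\emph{Case $|W|=3$.} By symmetry, no $K$-line contains two points of $W$. So the nine lines $b_iw_j$ are distinct, and each of them meets $\ell$ in a point of $K$. Each point of $K\cap\ell$ lies on two or three of these lines. The counts are therefore $(3,3,3)$ or $(3,2,2,2)$. Relabel so that the three lines $b_iw_i$ pass through the same point $o$ of $\ell$. Let $\rho$ be a nonzero linear form on $\RR^2$ that vanishes in the direction of $o$. The numbers $\rho_i=\rho(b_i)=\rho(w_i)$ are distinct, and to the line $b_iw_j$ with $i\ne j$ we attach the number $\rho(b_i-w_j)=\rho_i-\rho_j$. If a point of $K\cap\ell$ other than $o$ carries only one vector, then by (b) the numbers attached to its lines all have the same sign.

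For the counts $(3,3,3)$, at least one of the two points other than $o$ carries only one vector. But its three numbers sum to zero. For the counts $(3,2,2,2)$, we have $|K|=10$ and there is no spare. The six numbers then fall into three pairs of equal sign, although exactly three of them are positive. Both are contradictions.

\smallskip
\noindent\emph{Case $|W|=4$.} Now $|K|=10$, there is no spare, and $\ell$ has three points. By the choice of $\ell$, every $K$-line carries exactly three vectors. Scale the three directions so that $\delta_1+\delta_2+\delta_3=0$.

Fix $b\in B$. The $K$-lines through $b$ partition $W$, and there are at least three of them. Those with a single point of $W$ pass through distinct points of $\ell$. Their number is even, so it equals two. Let $Q(b)\subset W$ consist of the two points on these lines. By (b), the two vectors $b-w$ with $w\in Q(b)$ are positive multiples of two different directions. By (c), $b$ lies strictly between the two points of $W\setminus Q(b)$.

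This accounts for all $K$-lines. Six of them, apart from $\ell$, meet $\ell$ in a point of $K$, and so each direction is used exactly twice. The three pairs $Q(b)$ are distinct because no $K$-line contains two points of $B$. As edges on the vertex set $W$ they form a star, a triangle or a path. In the first two cases below, $\{i,j,k\}=\{1,2,3\}$.

\emph{Star: $Q(b_i)=\{w_0,w_i\}$.} Then $w_1w_2w_3$ is a triangle, and $b_i$ lies in the interior of its side $w_jw_k$. The three lines through $w_0$ have different directions, so we may assume that $b_i-w_0$ is a positive multiple of $\delta_i$. Then $w_0$ is a convex combination of $b_1,b_2,b_3$ with positive weights, and hence it is interior to the triangle. Consequently the $j$th barycentric coordinate decreases in the direction $\delta_j$. But $b_1-w_1$ is a positive multiple of $\delta_j$ for some $j\neq1$, and the $j$th coordinate increases from $w_1$ to $b_1$.

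\emph{Triangle: $Q(b_i)=\{w_j,w_k\}$.} Put the fourth point of $W$ at the origin. Then $b_i=\lambda_iw_i$ with $0<\lambda_i<1$, and any two of $w_1,w_2,w_3$ are linearly independent. The six ordered pairs $(i,j)$ are matched according to the direction of $b_i-w_j$, and matched pairs differ in both entries. So $(i,j)$ is matched either with $(j,i)$ or within its own class, where the two classes are $\{(1,2),(2,3),(3,1)\}$ and its reverse. The classes have odd size, so some $(i,j)$ is matched with $(j,i)$. But $\lambda_iw_i-w_j$ is not a positive multiple of $\lambda_jw_j-w_i$.

\emph{Path: $Q(b_i)=\{w_i,w_{i+1}\}$ for $i=1,2,3$.} Each direction is missed by exactly one $b_i$. After a linear change of coordinates, $b_1$ uses the directions $(0,2)$ and $(1,-1)$, the point $b_3$ uses $(0,2)$ and $(-1,-1)$, and $b_2$ uses $(1,-1)$ and $(-1,-1)$. So $Q(b_1)=\{s,s'\}$, with $s$ vertically below $b_1$ and with $s'$ above $b_1$ and to its left. Likewise $Q(b_3)=\{t,t'\}$, with $t$ vertically below $b_3$ and with $t'$ above $b_3$ and to its right. Since $b_3$ is between $s$ and $s'$, and $b_1$ is between $t$ and $t'$, the order from left to right is $s',t,s,t'$.

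If $w_2=s'$, then $b_2-s'$ has direction $(-1,-1)$, because the line through $s'$ with direction $(1,-1)$ contains $b_1$. This puts $b_2$ to the left of all of $W$, although it lies between $w_1$ and $w_4$. Hence $w_2=s$, and symmetrically $w_3=t$. Then $b_2$ is lower than both $s$ and $t$, and it lies between $s'$ and $t'$. This is impossible, since $s'$ is higher than $s$ and $t'$ is higher than $t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
By Theorem~\ref{thm:perles} we may assume that the polytope has exactly $d+4\le10$ vertices. Its Gale transform $V$ then lies in $\RR^3$. By Lemma~\ref{lem:nocore}, every nonempty set $K$ of points has a point on at most two $K$-lines. Remove such points one after another, and reverse the order. This lists the points as $p_1,\dots,p_m$ in such a way that each $p_j$ is on at most two positive lines that contain two or more earlier points.

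We replace the points, in this order, by rational points $p_j'$. For each positive line through $p_j$ with two or more earlier points, the replacements of those points span a rational line. Let $p_j'$ be the intersection of these lines if there are two, a rational point near $p_j$ on the line if there is one, and any rational point near $p_j$ if there is none. Joins of distinct points and intersections of distinct lines are continuous. So all $p_j'$ can be made arbitrarily close to the $p_j$, and the points of each positive line remain collinear.

Replace each vector of $V$ on $p_j$ by a nearby rational vector on $p_j'$, and keep any zero vectors. No coface increases its rank. By Lemma~\ref{lem:perturb}, the resulting rational list has the same cofaces as $V$.
\end{proof}

\section{Three columns of a slack matrix and a $5$-polytope}\label{sec:five}

\subsection{Collinearities from faces}

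Let $H_1,H_2,H_3$ be proper faces of a polytope $P$. For each $H_i$ choose a valid inequality that is tight exactly on $H_i$, and let $\pi(v)\in\RR^3$ be the vector of the three slacks of a vertex $v$. When the $H_i$ are facets, the vectors $\pi(v)$ are the rows of three columns of the slack matrix of $P$. They are nonnegative, and their zero pattern is determined by the face lattice. If $P$ has rational vertices, then the inequalities can be chosen so that all $\pi(v)$ are rational.

\begin{lemma}\label{lem:collinear}
Let $F$ be a face of $P$ that satisfies one of the following conditions:
\begin{enumerate}
\item $\dim F\le3$, and two vertices of $F$ lie on all three faces $H_i$;
\item $\dim F\le2$, and one vertex of $F$ lies on all three faces $H_i$;
\item $\dim F\le2$, and two vertices of $F$ lie on the same two of the faces $H_i$.
\end{enumerate}
Then the vectors $\pi(v)$, for $v$ a vertex of $F$, span a space of dimension at most two.
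\end{lemma}

\begin{proof}
The map $\pi$ is linear in the homogenized vertices $(v,1)$. Those of $F$ span a space of dimension $\dim F+1$, and any two of them are linearly independent. The kernel of $\pi$ on this space has dimension at least two in case (1), and at least one in case (2). It is also nonzero in case (3), since the two vertices are mapped to the same coordinate axis.
\end{proof}

The hypotheses of Lemma~\ref{lem:collinear} are combinatorial, so a collinearity obtained from it holds in every realization. Its conclusion is not affected by positive scalings of the three columns or of the individual vectors $\pi(v)$.

In both of the constructions that follow, we describe a polytope by generators of the cone over it. Each generator has three nonnegative coordinates $\xi_1,\xi_2,\xi_3$ followed by some \emph{heights}, and $H_i$ is the face $\xi_i=0$. To show that a generator gives a vertex, it is enough to find a face that contains it and whose generators are linearly independent.

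\subsection{The $5$-polytope}

Consider the nine vectors
\begin{gather*}
a=(1,0,0),\quad b=(0,1,0),\quad c=(0,0,1),\quad u=(1,0,1),\quad w=(1,1,0),\\
m=(0,\varphi,1),\quad n=(0,1,\varphi),\quad x=(1,\varphi,1),\quad y=(1,1,\varphi).
\end{gather*}
They form Perles' configuration, with three of its nine lines as coordinate lines. The other six lines fall into three pairs. The following table gives a linear form for each line, together with the three vectors among the nine on which it vanishes.
$$
\begin{array}{c|ll|ll}
i & f_i & & g_i & \\ \hline
1 & \xi_2-\varphi\xi_3 & (a,x,m) & \xi_3-\varphi\xi_2 & (a,y,n)\\
2 & \xi_1-\xi_3 & (u,x,b) & \varphi\xi_1+\xi_2-\varphi\xi_3 & (u,y,m)\\
3 & \xi_1-\xi_2 & (w,y,c) & \varphi\xi_1-\varphi\xi_2+\xi_3 & (w,x,n)
\end{array}
$$
In each triple, the middle vector is a positive combination of the outer two. The two triples in a row share their first vector. Hence $g_i$ does not change sign on the triple of $f_i$, and vice versa.

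Let $h_i=|f_i|+|g_i|$. Consider the cone in $\RR^6$ generated by the twelve vectors
$$
(p,\,h_1(p),\,h_2(p),\,h_3(p))\quad\text{for the nine vectors }p,\qquad z_i=(0,0,0,e_i)\quad\text{for }i=1,2,3,
$$
where $e_1,e_2,e_3$ is the standard basis of $\RR^3$. We use the same letter for $p$ and its lift. The cone is full-dimensional and lies in the nonnegative orthant, so it is the cone over a $5$-polytope $P_5$.

\begin{lemma}\label{lem:fivefaces}
For each triple $T$ in row $i$ of the table, $T\cup\{z_j:j\neq i\}$ is the vertex set of a face $F_T$ of $P_5$ with $\dim F_T\le3$. All twelve generators give distinct vertices.
\end{lemma}

\begin{proof}
By symmetry, suppose that $T$ is the triple of $f_i$. Choose $\sigma=\pm1$ so that $\sigma g_i\ge0$ on $T$. Let $\eta_i$ denote the $i$th height coordinate, and consider the linear form $\eta_i-\sigma g_i$. On a lifted vector $p$ it takes the value
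$$
|f_i(p)|+|g_i(p)|-\sigma g_i(p)\ge0,
$$
which is zero exactly for $p\in T$. It is $1$ on $z_i$ and $0$ on the other $z_j$. So the generators on the face that it defines are as stated. The form $f_i$ also vanishes on these generators. They therefore span a space of dimension at most four, and $\dim F_T\le3$.

The two faces from row $i$ intersect in a face with three linearly independent generators, namely the common first vector and the two $z_j$. This shows that $a,u,w,z_1,z_2,z_3$ give vertices. Similarly, the generators of $F_T\cap H_1$ are the last vector of $T$ and two of the $z_j$, which covers $b,c,m,n$. Finally, $x$ is the only generator common to the three faces $F_T$ that contain it, and the same holds for $y$. No two generators are proportional, so the vertices are distinct.
\end{proof}

\begin{proposition}\label{prop:five}
The polytope $P_5$ is non-rational.
\end{proposition}

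\begin{proof}
Suppose that $P_5$ has a realization with rational vertices, and form the rational vectors $\pi(v)$. The $z_i$ lie on all three faces $H_1,H_2,H_3$. By Lemma~\ref{lem:collinear}(1), the images of each of the six triples are linearly dependent.

Scale rows and columns so that $\pi(u)=(1,0,1)$ and $\pi(w)=(1,1,0)$. The vectors $\pi(a),\pi(b),\pi(c)$ lie on the coordinate axes. The triples $(u,x,b)$ and $(w,y,c)$ show that, up to scaling, $\pi(x)=(1,\lambda,1)$ and $\pi(y)=(1,1,\mu)$ for positive rational numbers $\lambda$ and $\mu$. The triples $(a,x,m)$ and $(a,y,n)$ then give $\pi(m)=(0,\lambda,1)$ and $\pi(n)=(0,1,\mu)$. The last two triples, $(w,x,n)$ and $(u,y,m)$, give
$$
\mu(\lambda-1)=1,\qquad \lambda(\mu-1)=1 .
$$
Hence $\lambda=\mu$ and $\lambda^2=\lambda+1$, a contradiction.
\end{proof}

\section{A non-rational $4$-polytope with fifteen vertices}\label{sec:four}

In dimension four only two heights are available. We regard them as the coefficients of an affine function of a time parameter $\theta$, so that a lifted configuration becomes a planar configuration whose points move up and down. Each required line will be an edge of the upper hull at one moment. The faces obtained in this way are polygons, and we make sure that Lemma~\ref{lem:collinear} applies to them by placing several vertices over each of the three coordinate points.

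We use another projective image of Perles' configuration:
\begin{gather*}
a=(1,0,0),\quad b=(0,1,0),\quad c=(0,0,1),\quad u=(1,0,1),\quad w=(1,1,0),\\
t=(1,1,1),\quad s=(\varphi,\varphi,1),\quad x=(\varphi^2,\varphi,1),\quad y=(\varphi^2,\varphi,\varphi).
\end{gather*}
Identify $\RR^5$ with the space of pairs $(p,h)$, where $p\in\RR^3$ and $h$ is an affine function of $\theta$. Put
$$
\varepsilon=20-12\varphi=0.5835\ldots
$$
The left part of Table~\ref{table:four} defines fifteen such pairs. We also define seven linear forms
$$
L_j(p,h)=\langle\omega_j,p\rangle-h(\theta_j),\qquad j=1,\dots,7,
$$
by the second and third columns below.
$$
\begin{array}{c|c|l|l|l}
j & \theta_j & \omega_j & \text{Generators with }L_j=0 & \text{They also satisfy}\\ \hline
1 & -1 & (\frac12,-\frac12,\frac32) & z_1,\,u,\,w,\,x & \xi_1=\xi_2+\xi_3\\
2 & 0 & (3,\varphi-4,0) & c_1,\,c_2,\,x,\,y & \xi_1=\varphi\xi_2\\
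3 & 0 & (5,-5,0) & c_1,\,c_2,\,w,\,t,\,s & \xi_1=\xi_2\\
4 & 2 & (0,\varphi-1,7) & a_1,\,a_2,\,s,\,x & \xi_2=\varphi\xi_3\\
5 & 3 & (1,4-\varepsilon,3\varphi) & b_1,\,b_2,\,s,\,y & \xi_1=\varphi\xi_3\\
6 & 4 & (\varepsilon,9,3-\varepsilon) & a_2,\,a_3,\,t,\,y & \xi_2=\xi_3\\
7 & 5 & (\frac32,13,\frac12) & z_2,\,b_2,\,u,\,t & \xi_1=\xi_3
\end{array}
$$

\begin{table}[h]
\begin{small}
$$
\renewcommand{\arraystretch}{1.15}
\begin{array}{c|c|l|rrrrrrr}
 & p & h(\theta) & L_1 & L_2 & L_3 & L_4 & L_5 & L_6 & L_7\\ \hline
a_1 & a & 0 & 0.50 & 3 & 5 & 0 & 1 & 0.58 & 1.50\\
a_2 & a & \frac{\varepsilon}{2}(\theta-2) & 1.38 & 3.58 & 5.58 & 0 & 0.71 & 0 & 0.62\\
a_3 & a & \varepsilon+\frac12(\theta-4) & 2.42 & 4.42 & 6.42 & 0.42 & 0.92 & 0 & 0.42\\
b_1 & b & 4-\varepsilon+3(\theta-3) & 8.08 & 3.20 & 0.58 & 0.20 & 0 & 2.58 & 3.58\\
b_2 & b & 4-\varepsilon+\frac{9+\varepsilon}{2}(\theta-3) & 15.25 & 8.58 & 5.96 & 1.99 & 0 & 0.79 & 0\\
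c_1 & c & -\theta & 0.50 & 0 & 0 & 9 & 7.85 & 6.42 & 5.50\\
c_2 & c & 0 & 1.50 & 0 & 0 & 7 & 4.85 & 2.42 & 0.50\\
z_1 & 0 & -1-\theta & 0 & 1 & 1 & 3 & 4 & 5 & 6\\
z_2 & 0 & \theta-5 & 6 & 5 & 5 & 3 & 2 & 1 & 0\\
u & u & 2 & 0 & 1 & 3 & 5 & 3.85 & 1 & 0\\
w & w & 0 & 0 & 0.62 & 0 & 0.62 & 4.42 & 9.58 & 14.50\\
t & t & 3\theta & 4.50 & 0.62 & 0 & 1.62 & 0.27 & 0 & 0\\
s & s & 4\theta & 5.50 & 1 & 0 & 0 & 0 & 1.92 & 3.96\\
x & x & 4+2\theta & 0 & 0 & 1 & 0 & 3 & 6.51 & 11.46\\
y & y & 4+4\theta & 2.93 & 0 & 1 & 0.33 & 0 & 0 & 1.77
\end{array}
$$
\end{small}
\caption{The fifteen generators and the values of the forms $L_j$ on them. Integer entries are exact, and the others are rounded to two decimal places.}\label{table:four}
\end{table}

\begin{lemma}\label{lem:fourfaces}
The fifteen generators give the vertices of a $4$-polytope $P_4$. For $j=1,\dots,7$, the generators with $L_j=0$ listed above are the vertices of a face $F_j$ with $\dim F_j\le2$.
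\end{lemma}

\begin{proof}
The values in Table~\ref{table:four} are obtained by substitution. The zeros follow from $\varphi^2=\varphi+1$. The least immediate ones use $4-\varepsilon=12\varphi-16$ and are
\begin{align*}
L_2(x)=L_2(y)&=3\varphi^2+(\varphi-4)\varphi-4=0,\\
L_5(s)&=\varphi+(12\varphi-16)\varphi+3\varphi-12=0,\\
L_5(y)&=\varphi^2+(12\varphi-16)\varphi+3\varphi^2-16=0,\\
L_6(y)&=\varepsilon\varphi^2+(12-\varepsilon)\varphi-20=\varepsilon+12\varphi-20=0.
\end{align*}
All other entries are positive. The sum of the $L_j$ is positive on every generator, and $a_1,b_1,c_1,z_1,z_2$ span $\RR^5$. So the generators span the cone over a $4$-polytope, and each $L_j$ defines a face $F_j$ with the stated generators. These generators satisfy a second linear equation, which is independent of $L_j=0$ because it does not involve $h$. Hence $\dim F_j\le2$.

It remains to see that every generator gives a vertex. The faces
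$$
F_1\cap F_7,\quad F_1\cap F_3,\quad F_3\cap F_6,\quad F_3\cap F_4,\quad F_1\cap F_2,\quad F_2\cap F_5
$$
have the single generators $u,w,t,s,x,y$, respectively. The faces
$$
F_4\cap H_2,\quad F_6\cap H_2,\quad F_5\cap H_1,\quad F_2\cap F_3,\quad H_1\cap H_2\cap H_3
$$
have the generators $\{a_1,a_2\}$, $\{a_2,a_3\}$, $\{b_1,b_2\}$, $\{c_1,c_2\}$ and $\{z_1,z_2\}$, and each of these pairs is linearly independent. No two of the fifteen generators are proportional, so the vertices are distinct.
\end{proof}

\begin{proposition}\label{prop:four}
The polytope $P_4$ is non-rational.
\end{proposition}

\begin{proof}
Suppose that $P_4$ has a realization with rational vertices, and form the rational vectors $\pi(v)$. The vertices $a_i$, $b_i$ and $c_i$ are mapped to nonzero points of the first, second and third coordinate axis, respectively. The $z_i$ are mapped to zero, and $t,s,x,y$ are mapped to positive vectors. Lemma~\ref{lem:collinear}(2) applies to $F_1$ and $F_7$, and Lemma~\ref{lem:collinear}(3) applies to $F_2,\dots,F_6$. So the image of each $F_j$ spans a space of dimension at most two.

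Scale rows and columns so that $\pi(u)=(1,0,1)$ and $\pi(w)=(1,1,0)$. Up to scaling of rows, we obtain the following in turn.
\begin{itemize}
\item The faces $F_7$ and $F_3$ give $\pi(t)=(1,1,1)$.
\item The face $F_6$ gives $\pi(y)=(\lambda,1,1)$ for a positive rational number $\lambda$.
\item The faces $F_3$ and $F_5$ give $\pi(s)=(\lambda,\lambda,1)$.
\item The faces $F_4$ and $F_2$ give $\pi(x)=(\lambda^2,\lambda,1)$.
\end{itemize}
Finally, the face $F_1$ gives
$$
0=\det\begin{bmatrix}1&0&1\\ 1&1&0\\ \lambda^2&\lambda&1\end{bmatrix}=1+\lambda-\lambda^2,
$$
which has no rational solution.
\end{proof}

Propositions~\ref{prop:six}, \ref{prop:five} and~\ref{prop:four} prove Theorem~\ref{thm:main}.

\begin{remark}
All three polytopes have realizations over $\QQ(\sqrt5)$. For $P_6$, one sees this by writing the $u_k$ in the basis $u_0,u_1$ with the help of \eqref{eq:decagon}. The proofs of non-rationality work over any subfield of $\RR$. So each of the three can be realized over a subfield of $\RR$ if and only if that field contains $\sqrt5$.
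\end{remark}

\section{Open questions}\label{sec:open}

By Corollary~\ref{cor:min}, the size of the smallest non-rational polytope now depends on only two pairs of parameters.

\begin{problem}
Is every $4$-polytope and every $5$-polytope with ten vertices rational?
\end{problem}

Lemma~\ref{lem:nocore} is special to ten vectors, and our argument does not decide the next case. A positive answer to the following question would give $\nu(7)=12$, and so determine $\nu(d)$ for all $d\ge6$.

\begin{problem}
Is every $7$-polytope with eleven vertices rational?
\end{problem}

The largest gap is in dimension four, where Firsching's question remains open in a narrower range.

\begin{problem}
Which of the numbers $10,\dots,15$ is $\nu(4)$?
\end{problem}

Our examples all depend on the golden ratio. Other fields may need more vertices.

\begin{problem}
How many vertices does a polytope need in order to force $\sqrt2$, or a real algebraic number of a given degree, into the field of every realization?
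\end{problem}

\begin{thebibliography}{GMTW19}

\bibitem[Fir18]{Firsching}
M.~Firsching.
\newblock The complete enumeration of 4-polytopes and 3-spheres with nine vertices.
\newblock arXiv:1803.05205, 2018.

\bibitem[GMTW19]{GMTW}
J.~Gouveia, A.~Macchia, R.R. Thomas, and A.~Wiebe.
\newblock The slack realization space of a polytope.
\newblock {\em SIAM J. Discrete Math.}, 33(3):1637--1653, 2019.

\bibitem[GPRT17]{GPRT}
J.~Gouveia, K.~Pashkovich, R.Z. Robinson, and R.R. Thomas.
\newblock Four-dimensional polytopes of minimum positive semidefinite rank.
\newblock {\em J. Combin. Theory Ser. A}, 145:184--226, 2017.

\bibitem[Gr{\"u}03]{Grunbaum}
B.~Gr{\"u}nbaum.
\newblock {\em Convex Polytopes}, volume 221 of {\em Graduate Texts in Mathematics}.
\newblock Springer, New York, second edition, 2003. First edition 1967.

\bibitem[Gr{\"u}09]{GrunbaumConf}
B.~Gr{\"u}nbaum.
\newblock {\em Configurations of Points and Lines}, volume 103 of {\em Graduate Studies in Mathematics}.
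\newblock American Mathematical Society, Providence, RI, 2009.

\bibitem[Mn{\"e}88]{Mnev}
N.E. Mn{\"e}v.
\newblock The universality theorems on the classification problem of configuration varieties and convex polytopes varieties.
\newblock In {\em Topology and Geometry, Rohlin Seminar}, volume 1346 of {\em Lecture Notes in Math.}, pages 527--543. Springer, Berlin, 1988.

\bibitem[RG96]{RG}
J.~Richter-Gebert.
\newblock {\em Realization Spaces of Polytopes}, volume 1643 of {\em Lecture Notes in Math.}
\newblock Springer, Berlin, 1996.

\bibitem[RGZ95]{RGZ}
J.~Richter-Gebert and G.M. Ziegler.
\newblock Realization spaces of 4-polytopes are universal.
\newblock {\em Bull. Amer. Math. Soc.}, 32(4):403--412, 1995.

\bibitem[Sol24]{Solymosi}
J.~Solymosi.
\newblock On Perles' configuration.
\newblock arXiv:2408.09370, 2024.

\bibitem[Zie95]{ZieglerBook}
G.M. Ziegler.
\newblock {\em Lectures on Polytopes}, volume 152 of {\em Graduate Texts in Mathematics}.
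\newblock Springer, New York, 1995.

\bibitem[Zie08]{ZieglerSurvey}
G.M. Ziegler.
\newblock Non-rational configurations, polytopes, and surfaces.
\newblock {\em Math. Intelligencer}, 30(3):36--42, 2008.

\end{thebibliography}

\end{document}
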